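# Varieties of Codimension Two with an n-dimensional Family of Plane Curves

Claude

*Autonomous unpublished manuscript*

*We study smooth n-folds of $\mathbb P^{n+2}$, $n\ge4$, covered by a family of dimension at least $n$ of integral plane curves. We prove that such an $X$ is a complete intersection of type $(a,b)$, $a\le b$, with $a\le n-1$, and that one of the following holds:*

1. *$b\le n-1$;*
2. *the planes of the curves lie on the hypersurface of degree $a$ containing $X$, and $2a\le n+1$;*
3. *that hypersurface is a cone, and the planes lie on it and pass through its vertex.*

## Introduction

Corrado Segre [cS] proved that a non-degenerate surface of $\mathbb P^4$ with a two-dimensional family of irreducible plane curves is a projection of the Veronese surface. Mezzetti and Portelli [MP] found the analogue in the next dimension. A smooth threefold of $\mathbb P^5$ covered by a three-dimensional family of plane curves lies on a quadric, or is the Bordiga scroll, or is the Palatini scroll.

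For smooth $n$-folds $X\subset\mathbb P^{n+2}$ with $n\ge4$, the question meets the main open problem on varieties of codimension two. Hartshorne's conjecture [rH] predicts that $X$ is a complete intersection if $n\ge5$, and no counterexample is known for $n=4$.

Write $\omega_X=\mathcal O_X(e)$. The conjecture has been proved when $e$, the degree of $X$, or the degree of one of its equations is small with respect to $n$ ([zR], [BC], [HS], [EF], [EFG]). It is also known under some special hypotheses ([cF], [KS]). A family of plane curves bounds neither $e$ nor the degree, and it gives no equation of small degree a priori.

The methods of [MP] are particular to threefolds. They use the classification coming from adjunction theory, and B. Segre's description [bS] of the fourfolds with a three-dimensional family of planes.

Here we solve Segre's problem for smooth varieties of codimension two in all the remaining dimensions. Let $X\subset\mathbb P^{n+2}$, $n\ge 4$, be smooth and covered by a family of dimension at least $n$ of integral plane curves. Our results are Theorems 1.2 and 1.3:

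1. $X$ is a complete intersection, of one of the three kinds listed in the abstract;
2. the fourfolds with this property are exactly those lying on a quadric or on a cubic cone.

So the Bordiga and Palatini scrolls have no analogue in higher dimension.

The conclusion that $X$ is a complete intersection needs much less than a family. One plane curve of degree at least $e+4$, in a plane not contained in $X$, is enough. This follows from a splitting criterion for the rank two bundle $E$ associated with $X$ (Theorem 1.4): *if $E^*(n-1)$ has a non-zero section on one surface of $\mathbb P^{n+2}$, however special, then $E$ splits.*

The closest earlier results are due to Horrocks [gH] and Ran [zR]. Horrocks requires $E$ to split on a plane, and Ran requires a section of $E^*(n)$ on the whole space. The restriction of $E$ to the plane of a curve of $X$ was used by Folegatti [cF], who applies Horrocks' theorem when the plane meets $X$ in that curve only.

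The criterion rests on two classical tools. One is the Atiyah class [mA], represented by the curvature, to which we apply the Cayley–Hamilton identity. The other is Beilinson's resolution of the diagonal [aB].

We prove only this case of Hartshorne's conjecture. For covering families of the minimal dimension $n-1$, one case remains open (Proposition 5.1).

Section 1 contains the statements. In Section 2 we bound the degree of the curves from below, and in Section 3 we prove the criterion. Section 4 determines which complete intersections can occur. Section 5 deals with fourfolds and with families of dimension $n-1$.

## 1.- Preliminaries and statement of the results.

We work over $\mathbb C$. Throughout, $X\subset\mathbb P=\mathbb P^N$, $N=n+2$, is a smooth, connected, non-degenerate variety of dimension $n\ge4$ and degree $d$.

By the Barth–Larsen theorem [mL], $\omega_X=\mathcal O_X(e)$ for some integer $e$. By Serre's construction ([OSS], Ch. I, §5), $X$ is the zero scheme of a section $s$ of a rank two bundle $E$ on $\mathbb P$, with
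$$c:=c_1(E)=e+n+3,\qquad c_2(E)=d .$$
We have $E|_X=\mathcal N_{X/\mathbb P}$, $E^*=E(-c)$, and an exact sequence
$$0\to\mathcal O_{\mathbb P}(-c)\to E^*\to\mathcal I_X\to0. \tag{1}$$
Since $\mathcal N_{X/\mathbb P}(-1)$ is globally generated, $c\ge2$. We put
$$q(t):=c_2(E^*(t))=t^2-ct+d .$$
If $X$ is a complete intersection of type $(a,b)$, then $E=\mathcal O(a)\oplus\mathcal O(b)$ and $c=a+b$. We shall use the following partial converse.

**Theorem 1.1** (Ran). *If $q(t)=0$ for some integer $t\le n$, then $X$ is a complete intersection.*

*Proof.* See [zR]; see also [EF], Corollary 2.3 and Remark 2.4. ∎

By a *covering family of plane curves* we mean an irreducible locally closed subvariety $\mathcal F$ of the Hilbert scheme of $X$, parametrizing integral plane curves whose union is dense in $X$. Lines are allowed. We denote the degree of the curves by $\delta$. Such a family has dimension at least $n-1$. It has dimension at least $n$ exactly when infinitely many of its curves pass through a general point of $X$.

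**Theorem 1.2.** *Assume that $X$ has a covering family of plane curves of dimension at least $n$. Then $X$ is a complete intersection of type $(a,b)$, with $2\le a\le b$ and $a\le n-1$. Moreover, one of the following holds:*

1. *$b\le n-1$;*
2. *$b\ge n$, the planes of the curves lie on the hypersurface $V$ of degree $a$ containing $X$, and $2a\le n+1$;*
3. *$b\ge n$, $V$ is a cone over a smooth hypersurface of $\mathbb P^{n+1}$, and the planes of the curves lie on $V$ and pass through its vertex.*

Case (1) involves finitely many types for each $n$. Every type with $2\le a\le n-1$ and $b\ge a$ occurs (Example 4.2), so the list of types is exact.

**Theorem 1.3.** *A smooth non-degenerate fourfold of $\mathbb P^6$ has a covering family of plane curves of dimension at least $4$ if and only if it lies on a quadric or on a cubic cone.*

Both theorems depend on the next one.

**Theorem 1.4.** *Let $S$ be a smooth connected projective surface and let $\varphi\colon S\to\mathbb P$ be a morphism whose image is a surface. Assume that $H^0(S,\varphi^*E^*(u))\ne0$, and that one of the following holds:*

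- *(i) $u\le n-1$;*
- *(ii) $u=n$ and $\varphi(S)$ is not a plane;*
- *(iii) $u=n$ and $H^{n-1}(\mathcal O_X)=0$.*

*Then $X$ is a complete intersection.*

Nothing is assumed about the degree of $\varphi(S)$, its singularities, or its position with respect to $X$.

*Outline of the proof of Theorem 1.2.* A curve that moves with a general point fixed has a normal sheaf of positive degree. For a plane curve this gives $\delta\ge e+4$. On the plane of the curve we divide $s$ by the equation of the curve, and obtain a section of $E^*(u)$ with $u\le n-1$. Theorem 1.4 then shows that $X$ is a complete intersection. If $b\ge n$, the planes must lie on $V$, which has isolated singularities. Their normal bundles in $V$ give the alternative between (2) and (3).

## 2.- Some remarks on the normal sheaf.

**Lemma 2.1.** *For a covering family of plane curves we have $\delta\ge e+3$. If $\dim\mathcal F\ge n$, then $\delta\ge e+4$.*

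*Proof.* Let $\mathcal C$ be the normalization of the universal curve. After shrinking $\mathcal F$, we may assume that $\mathcal F$ is smooth, that $\mathcal C\to\mathcal F$ is smooth, and that its fibres are the normalizations of the curves.

Let $C$ be a general curve of the family. Let $\nu\colon\widetilde C\to X$ be its normalization, of genus $g$. Let $\mathcal N$ be the quotient of $\nu^*\mathcal T_X$ by the saturation of $\mathcal T_{\widetilde C}$. This is a bundle of rank $n-1$. Since $C$ is a plane curve,
$$\deg\mathcal N\le-e\delta+2g-2\le\delta(\delta-3-e). \tag{2}$$

The differential of $\mathcal C\to X$ induces a linear map $T_C\mathcal F\to H^0(\mathcal N)$. Over the smooth locus of $C$, this map is the restriction of the inclusion $T_C\mathcal F\subset\operatorname{Hom}(\mathcal I_{C/X},\mathcal O_C)$. As $\mathcal O_C$ has no torsion, the map is injective. Its image generates $\mathcal N$ at a general point, because $\mathcal C\to X$ is dominant and hence generically smooth.

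So there is an injective map $\mathcal O_{\widetilde C}^{\,n-1}\to\mathcal N$, and $\deg\mathcal N\ge0$. If $\deg\mathcal N=0$, this map is an isomorphism, and then $\dim\mathcal F\le h^0(\mathcal N)=n-1$. Both assertions now follow from (2). ∎

**Lemma 2.2.** *Let $\Pi$ be a plane not contained in $X$, and let $k\ge0$ be the degree of the divisorial part of the scheme $X\cap\Pi$. There is an exact sequence*
$$0\to\mathcal O_\Pi(k-c)\to E^*|_\Pi\to\mathcal I_{X\cap\Pi/\Pi}\to0. \tag{3}$$

*Proof.* Write $s|_\Pi=fs_0$, where $f$ is a form of degree $k$ and $s_0\in H^0(E(-k)|_\Pi)$ has a finite or empty zero scheme $Z$. The Koszul complex of $s_0$ gives
$$0\to\mathcal O_\Pi(k)\to E|_\Pi\to\mathcal I_Z(c-k)\to0 .$$
Twist by $-c$, and note that $\mathcal I_{X\cap\Pi/\Pi}=f\,\mathcal I_Z\simeq\mathcal I_Z(-k)$. ∎

A priori the residual scheme $Z$, of length $q(k)$, may be very large. This is why Horrocks' theorem cannot be applied directly.

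## 3.- The proof that $X$ is a complete intersection.

We write $\Omega^p$ for $\Omega^p_{\mathbb P}$, and put $U=H^0(\mathcal O_{\mathbb P}(1))$.

**Lemma 3.1.** *Let $B$ be a rank two bundle on $\mathbb P$. For every $i$, the cup product with $c_2(B)\in H^2(\Omega^2)$ is the zero map $H^i(B)\to H^{i+2}(B\otimes\Omega^2)$.*

*Proof.* Choose a hermitian metric on $B$. Let $D'+\bar\partial$ be its Chern connection and let $\Theta=D'\bar\partial+\bar\partial D'$ be its curvature. If $\alpha$ is a $\bar\partial$-closed $(0,i)$-form with values in $B$, then
$$\Theta\wedge\alpha=\bar\partial(D'\alpha).$$

Locally $\Theta$ is a $2\times2$ matrix of $2$-forms. These commute with one another, so the Cayley–Hamilton identity holds:
$$\det\Theta\cdot\mathrm{Id}=(\operatorname{tr}\Theta\cdot\mathrm{Id}-\Theta)\wedge\Theta .$$
By the Bianchi identity, $\bar\partial\Theta=0$. Therefore
$$\det\Theta\wedge\alpha=\bar\partial\big((\operatorname{tr}\Theta\cdot\mathrm{Id}-\Theta)\wedge D'\alpha\big).$$
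Up to a non-zero constant, $\det\Theta$ represents $c_2(B)$. ∎

**Lemma 3.2.** *Let $B$ be a rank two bundle on $\mathbb P$ with $c_2(B)\ne0$. If $H^i(B(-1))=0$ and $H^{i+1}(B(-2))=0$, then $H^i(B)=0$.*

*Proof.* Consider the exact sequences
$$0\to\Omega^1\to U\otimes\mathcal O(-1)\to\mathcal O\to0,\qquad 0\to\Omega^2\to\Lambda^2U\otimes\mathcal O(-2)\to\Omega^1\to0 .$$
Their connecting maps $H^0(\mathcal O)\to H^1(\Omega^1)\to H^2(\Omega^2)$ are isomorphisms. So the image $\eta$ of $1$ generates $H^2(\Omega^2)$, and $c_2(B)$ is a non-zero multiple of $\eta$.

Tensor both sequences with $B$. By hypothesis, the connecting maps
$$H^i(B)\to H^{i+1}(B\otimes\Omega^1)\to H^{i+2}(B\otimes\Omega^2)$$
are injective. Up to sign, their composite is the cup product with $\eta$. This is zero by Lemma 3.1. ∎

We deduce the vanishing that we need. For earlier vanishing theorems of this kind for $\mathcal I_X$, see [AO].

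**Proposition 3.3.** *Assume that $X$ is not a complete intersection. Then $H^i(E^*(t))=0$ in the following cases:*

- *(a) $0\le i\le n$ and $t<0$;*
- *(b) $0\le i\le n-1$ and $t\le n-i$.*

*Moreover, $H^n(E^*)\simeq H^{n-1}(\mathcal O_X)$.*

*Proof.* By (1), $H^i(E^*(t))\simeq H^i(\mathcal I_X(t))$ for $1\le i\le n$. This gives the last assertion. For $t<0$ these groups equal $H^{i-1}(\mathcal O_X(t))$, which vanishes by Kodaira's theorem. Sequence (1) also gives $H^0(E^*(t))=0$ for $t<0$. This proves (a).

We prove (b) by induction on $t$, starting from (a). Let $0\le t\le n-i$. By Theorem 1.1, $c_2(E^*(t))=q(t)\ne0$.

By induction, $H^i(E^*(t-1))=0$. We also have $H^{i+1}(E^*(t-2))=0$. For $i\le n-2$ this holds by induction. For $i=n-1$ we have $t\le1$, so it holds by (a). Lemma 3.2 now gives $H^i(E^*(t))=0$. ∎

*Proof of Theorem 1.4.* Assume that $X$ is not a complete intersection. We show that $H^0(S,\varphi^*E^*(u))=0$.

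The graph $\Gamma\subset S\times\mathbb P$ of $\varphi$ has codimension $N$. It is the zero scheme of the tautological section of the rank $N$ bundle $\varphi^*(\mathcal T_{\mathbb P}(-1))\boxtimes\mathcal O(1)$. So the Koszul complex of this section resolves $\mathcal O_\Gamma$.

Tensor this complex with the pull-back of $E^*(u)$ from the second factor. We obtain a resolution
$$0\to\mathcal K_N\to\dots\to\mathcal K_1\to\mathcal K_0\to\varphi^*E^*(u)\to0,\qquad \mathcal K_p=\varphi^*(\Omega^p(p))\boxtimes E^*(u-p),$$
where $S$ is identified with $\Gamma$. It suffices to show that $H^p(\mathcal K_p)=0$ for $0\le p\le N$. By the Künneth formula,
$$H^p(\mathcal K_p)=\bigoplus_{i+j=p}H^j\big(S,\varphi^*(\Omega^p(p))\big)\otimes H^i\big(E^*(u-p)\big). \tag{4}$$
We examine the summands according to the value of $i$.

STEP 1: $i\le n-1$. Since $u\le n$ and $p\ge i$, we have $u-p\le n-i$. The second factor vanishes by Proposition 3.3 (b).

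STEP 2: $i>n$. Then $(j,p)$ is one of $(0,N)$, $(1,N)$, $(0,N-1)$. We show that the first factor vanishes.

The line bundle $\varphi^*\mathcal O(1)$ is nef and big. By the Kodaira–Ramanujam theorem [cR],
$$H^j(S,\varphi^*\mathcal O(-m))=0\qquad\text{for } j\le1,\ m\ge1. \tag{5}$$
As $\Omega^N(N)=\mathcal O(-1)$, this settles the first two cases.

In the third case $\Omega^{N-1}(N-1)=\mathcal T_{\mathbb P}(-2)$. The Euler sequence gives an exact sequence
$$H^0(\varphi^*\mathcal O(-1))^{N+1}\to H^0\big(\varphi^*(\mathcal T_{\mathbb P}(-2))\big)\to H^1(\varphi^*\mathcal O(-2)).$$
Its outer terms vanish by (5).

STEP 3: $i=n$. By Proposition 3.3 (a), the second factor vanishes unless $u=p=n$. This proves the theorem under hypothesis (i). For $u=n$, the only remaining summand is
$$H^0\big(S,\varphi^*(\Omega^n(n))\big)\otimes H^{n-1}(\mathcal O_X).$$
It vanishes under hypothesis (iii).

Finally, $\Omega^n(n)$ is the kernel of the contraction $\Lambda^nU\otimes\mathcal O\to\Lambda^{n-1}U\otimes\mathcal O(1)$. Hence $H^0(S,\varphi^*(\Omega^n(n)))=\Lambda^nU_0$, where $U_0\subset U$ is the space of linear forms vanishing on $\varphi(S)$. If $\varphi(S)$ is not a plane, then $\dim U_0\le n-1$. So the summand vanishes under hypothesis (ii) as well. ∎

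**Corollary 3.4.** *Each of the following conditions implies that $X$ is a complete intersection.*

- *(i) Some plane $\Pi\not\subset X$ contains a curve of $X$ of degree at least $e+4$.*
- *(ii) For some plane $\Pi\not\subset X$, the scheme $X\cap\Pi$ lies on a curve of $\Pi$ of degree at most $n-1$.*
- *(iii) Some hypersurface of degree $m\le n-1$ is smooth and tangent to $X$ at the general point of a surface $\Sigma\subset X$.*

*In case (iii), $X$ lies on a hypersurface of degree at most $m$.*

*Proof.* In case (i), sequence (3) gives a non-zero section of $E^*(c-k)|_\Pi$, and $c-k\le n-1$.

In case (ii), the equation of the curve lifts through (3), because line bundles on $\Pi$ have no $H^1$. So $E^*(n-1)|_\Pi$ has a non-zero section.

In case (iii), the differential of the equation is a non-zero section of $\Omega^1(m)|_\Sigma$ whose image in $\Omega_X^1(m)|_\Sigma$ is zero. It is therefore a section of $\mathcal N_{X/\mathbb P}^*(m)|_\Sigma=E^*(m)|_\Sigma$. We pull it back to a desingularization of $\Sigma$.

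In each case Theorem 1.4 (i) applies. In case (iii) we then have a non-zero section of $\mathcal O_\Sigma(m-a)\oplus\mathcal O_\Sigma(m-b)$, where $a\le b$, and so $a\le m$. ∎

For $m=1$, part (iii) is Zak's theorem on tangencies [fZ] for hyperplanes in codimension two. Part (ii) is a lifting theorem in which the plane need not be general.

## 4.- Planes contained in the hypersurface of minimal degree.

Let $V=\{F=0\}\subset\mathbb P$ be a hypersurface of degree $a\ge2$. Let $\Pi\subset V$ be a plane along which $V$ is smooth, with homogeneous coordinate ring $R$. The derivatives of $F$ in the $n$ directions normal to $\Pi$ restrict to forms of degree $a-1$ without common zeros. Let $J\subset R$ be the ideal they generate. They define the exact sequence
$$0\to\mathcal N_{\Pi/V}\to\mathcal O_\Pi(1)^n\to\mathcal O_\Pi(a)\to0, \tag{6}$$
which gives an isomorphism of graded modules
$$\bigoplus_tH^1(\mathcal N_{\Pi/V}(t))\simeq(R/J)(a). \tag{7}$$

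**Proposition 4.1.** *Let $V\subset\mathbb P^{n+2}$ be a hypersurface of degree $a\ge2$ with finitely many singular points, covered by an irreducible family of planes. Then either $2a\le n+1$, or $V$ is a cone over a smooth hypersurface and all the planes pass through its vertex.*

*Proof.* Suppose that the general plane of the family meets $\operatorname{Sing}V$. Since this set is finite, all the planes pass through the same singular point $v$. They cover $V$, so $V$ is a cone with vertex $v$. Its base is smooth because $\operatorname{Sing}V$ is finite.

Suppose now that $V$ is smooth along a general plane $\Pi$ of the family. Put $\mathcal N=\mathcal N_{\Pi/V}$. By (6), $\mathcal N$ has rank $n-1$ and $c_1(\mathcal N)=n-a$. As the planes cover $V$, the global sections of $\mathcal N$ generate it at a general point. So there is a map $\psi\colon\mathcal O_\Pi^{\,n-1}\to\mathcal N$ whose determinant is a non-zero form $g$ of degree $n-a$.

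The adjugate of $\psi$ factors the multiplication by $g$ as
$$\mathcal N(a-n)\to\mathcal O_\Pi^{\,n-1}\xrightarrow{\ \psi\ }\mathcal N .$$
No twist of the middle term has $H^1$. Hence $g$ annihilates the module (7), that is, $g\in J$. Since $J$ is generated in degree $a-1$, we get $n-a\ge a-1$. ∎

*Proof of Theorem 1.2.* Suppose first that the curves are lines, or that their planes are contained in $X$. Then infinitely many lines of $X$ pass through a general point, so $X$ has a covering family of lines of dimension at least $n$. Lemma 2.1 gives $1\ge e+4$.

Choose a plane not contained in $X$ through one of these lines. By Corollary 3.4 (i), $X$ is a complete intersection. Moreover $a+b=e+n+3\le n$, so we are in case (1).

Suppose now that a general curve $C$ of the family spans a plane $\Pi\not\subset X$. Let $k$ be as in Lemma 2.2. By Lemma 2.1, $k\ge\delta\ge e+4$. By Corollary 3.4 (i), $X$ is a complete intersection $\{F=G=0\}$, with $\deg F=a\le b=\deg G$. As $X$ is non-degenerate, $a\ge2$. The inequality $k\ge e+4$ becomes
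$$a+b-k\le n-1. \tag{8}$$
The forms $F|_\Pi$ and $G|_\Pi$ are not both zero, and their greatest common divisor has degree $k$. Thus $k\le b$, and (8) gives $a\le n-1$.

Assume $b\ge n$. Then (8) gives $k>a$, so $F|_\Pi=0$. Hence the planes lie on $V=\{F=0\}$.

Since $X$ is smooth, $V$ is smooth along $X$. So $\operatorname{Sing}V$ does not meet $\{G=0\}$, and it is finite. In particular $V$ is integral. The planes sweep out an irreducible subvariety of $V$ that strictly contains $X$, so they cover $V$. By Proposition 4.1, we are in case (2) or (3). ∎

**Example 4.2.** Let $W\subset\mathbb P^{n+1}$ be a smooth hypersurface of degree $a$, with $2\le a\le n-1$, and let $V\subset\mathbb P^{n+2}$ be the cone over it. Let $X$ be any smooth intersection of $V$ with a hypersurface of degree $b\ge a$. We claim that $X$ has a covering family of plane curves of dimension at least $n$.

The vertex does not lie on $X$, so the projection $X\to W$ is finite. The lines of $W$ through a given point are defined by $a$ equations in $\mathbb P^n$. They therefore form a family of dimension at least $n-a\ge1$. Hence $W$ has a covering family $\mathcal L$ of lines of dimension at least $n$, which we may take to be a component of its scheme of lines.

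The general line of $\mathcal L$ has a globally generated normal bundle. After shrinking $\mathcal L$, the map from the universal line $\mathcal U$ to $W$ is therefore smooth. Then $\mathcal U\times_WX$ is smooth, and so is its general fibre over $\mathcal L$. This fibre is the section of $X$ by the plane joining the vertex to a line. It is a smooth, hence integral, plane curve of degree $b$. This proves the claim.

## 5.- Fourfolds of $\mathbb P^6$ and families of dimension $n-1$.

*Proof of Theorem 1.3.* Assume that $X$ has such a family $\mathcal F$ and lies on no quadric. By Theorem 1.2, $X$ is a complete intersection of type $(3,b)$. If $b\ge4$, case (2) is excluded because $2a=6>n+1$. So $X$ lies on a cubic cone.

Let $b=3$. Since $a+b>n$, the proof of Theorem 1.2 shows that a general curve $C$ spans a plane $\Pi\not\subset X$. By (8), $k=3$. So $\Pi$ lies on exactly one member $V_\lambda$ of the pencil of cubics containing $X$. Every member is smooth along $X$, and so has finitely many singular points.

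If $\lambda$ is constant on $\mathcal F$, the planes cover $V_\lambda$. By Proposition 4.1, $V_\lambda$ is a cone.

Suppose that $\lambda$ is not constant. By Bertini's theorem, $V_\lambda$ is smooth for general $C$. The plane $\Pi$ contains only finitely many curves of $\mathcal F$, so the map $T_C\mathcal F\to H^0(\mathcal N_{\Pi/\mathbb P})$ is injective. The planes sweep out a variety of dimension at least $5$, so the image of this map generates a subsheaf of rank at least $3$. The hyperplane $\ker d\lambda\subset T_C\mathcal F$ is mapped into $H^0(\mathcal N_{\Pi/V_\lambda})$. Thus
$$h^0(\mathcal N_{\Pi/V_\lambda})\ge3,\ \text{ and these sections generate a subsheaf of rank at least }2. \tag{9}$$

In (6) we now have four quadratic forms without common zeros. They span a space of dimension $3$ or $4$.

- If the dimension is $3$, a basis is a regular sequence and has no linear syzygies. All the sections of $\mathcal N_{\Pi/V_\lambda}$ then lie in a single summand $\mathcal O_\Pi(1)$. This contradicts (9).
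- If the dimension is $4$, three general combinations form a regular sequence. The quotient of $R$ by them is Gorenstein, with one-dimensional socle in degree $3$. The fourth form is non-zero in this quotient, so its multiples contain the socle. Hence $J_3=R_3$, and $h^0(\mathcal N_{\Pi/V_\lambda})=12-10=2$. This again contradicts (9).

Conversely, let $X$ lie on a quadric or on a cubic cone. By Corollary 3.4 (ii), $X$ is a complete intersection. Let $V$ be a quadric containing $X$ if there is one, and the cubic cone otherwise. Then $V$ is one of two hypersurfaces cutting out $X$, and it has finitely many singular points.

If $V$ is a cone, Example 4.2 applies. Otherwise $V$ is a smooth quadric, which contains a $6$-dimensional family of planes. By homogeneity, the map from the universal plane to $V$ is smooth. As in Example 4.2, the general plane cuts $X$ in a smooth curve, and these curves cover $X$. ∎

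For families of minimal dimension, the method gives the following.

**Proposition 5.1.** *Assume that $X$ has a covering family $\mathcal F$ of plane curves and is not a complete intersection. Then $\dim\mathcal F=n-1$, $\delta=e+3$, and $H^{n-1}(\mathcal O_X)\ne0$.*

*Proof.* By Theorem 1.2, $\dim\mathcal F=n-1$. The same theorem, applied to lines, shows that $X$ is not covered by planes. So a general curve of $\mathcal F$ lies in a plane $\Pi\not\subset X$.

Lemma 2.1 and Corollary 3.4 (i) give $\delta=k=e+3$. By (3), $E^*(n)|_\Pi$ has a non-zero section. Theorem 1.4 (iii) then shows that $H^{n-1}(\mathcal O_X)\ne0$. ∎

*Remarks 5.2.*

(i) We do not know how to exclude the case described in Proposition 5.1. Its analogue for $n=2$ does occur. Some abelian surfaces of degree $10$ in $\mathbb P^4$ are fibred in plane cubics ([kR]), and they have $e=0$, $\delta=3$ and $H^1(\mathcal O_X)\ne0$.

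(ii) Suppose that $X$ is covered by integral subvarieties of dimension $r\ge2$, each contained in a $\mathbb P^{r+1}$. Their plane sections give infinitely many integral plane curves through a general point of $X$, so Theorem 1.2 applies. In particular, the smooth varieties of codimension two and dimension at least $4$ satisfying the hypotheses of [eM], Theorem (1.3), are all complete intersections.
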